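\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=purple]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\CF}{\boldsymbol{CF}^{-}}
\newcommand{\HF}{\boldsymbol{HF}^{-}}
\newcommand{\HFK}{\boldsymbol{HFK}^{-}}
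\newcommand{\Spinc}{\mathrm{Spin}^{c}}

\begin{document}

\title[A short proof of the rational surgery exact triangles]
{A short proof of the rational surgery exact triangles in Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nahm's surgery exact triangles in Heegaard Floer
homology, for all positive rational slopes $p/q$ and all values
$k=0,\dots,p-1$ of the auxiliary parameter.

The proof needs only one triangle count in a genus $1$ Heegaard diagram to
vanish. We choose the cycles so that this count is given by infinite products,
each with a factor that acts as zero. Exactness then follows from a filtration
whose associated graded differential consists of permutation matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Surgery exact triangles are among the basic tools for computing the Heegaard
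Floer homology groups of Ozsv\'ath and Szab\'o \cite{OSa}. The first ones
\cite[Section~9]{OSb} relate a $3$-manifold to the $0$-surgery and the
$r$-surgery on a knot in it, where $r$ is a positive integer or the reciprocal
of one.

Knot Floer homology \cite{OSk,Ras} also fits into such triangles. Motivated by
work of Bhat in instanton theory \cite{Bha}, Nahm \cite{Nah25} found a triangle
for slope $2$ whose third term is the $t=1$ case of the $t$-modified knot Floer
homology of \cite{OSS}. In \cite{Nah26}, Nahm extended all of these triangles to
a family indexed by a positive slope $p/q$ and an integer $k$. The purpose of
this paper is to give a simpler proof of that result. The groups in the
statement are recalled in Subsection~\ref{subsec:groups}.

\begin{thm}[{Main theorem \cite[Theorem~1.3 and Remark~1.4]{Nah26}}]
\label{thm:main}
Let $Y$ be a closed, oriented $3$-manifold and $K\subset Y$ a knot with meridian
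$\mu$ and framing $\lambda$. Let $p,q$ be coprime positive integers and let
$0\le k<p$. For $0\le i<p$, put $s_i=\lceil q/p\rceil$ if $i<(q\bmod p)$ and
$s_i=\lfloor q/p\rfloor$ otherwise. There is an exact triangle of
$\F\llbracket U\rrbracket$-modules, where $\F=\Z/2\Z$,
\[
\begin{tikzcd}[column sep=tiny]
\bigoplus_{i=0}^{\min(p,q)-1}\underline{\HF}(Y_\lambda(K);\F[\Z/s_i\Z])
\arrow[rr] && \HF(Y_{p\mu+q\lambda}(K)) \arrow[dl]\\
& \HFK_{p,q,k}(Y,K) \arrow[ul]
\end{tikzcd}
\]
in which the coefficients of the first term are twisted by the dual knot. The
hat, plus and infinity versions of the triangle are also exact.
\end{thm}

\begin{rem}
For $k=0$, the bottom group is $\underline{\HF}(Y;\F[\Z/p\Z])$, twisted by $K$,
and the statement becomes \cite[Theorem~1.1]{Nah26}.
\end{rem}

\subsection{Idea of the proof}

The three groups come from curves $\beta_0,\beta_r,\beta_\infty$ of slopes $0$,
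$r=p/q$ and $\infty$ on a torus, with local systems on $\beta_0$ and
$\beta_\infty$. The proof in \cite{Nah26}, which is the only earlier one we
know, applies the triangle detection lemma \cite[Lemma~4.2]{OSd}. This requires
three cycles, three triangle counts and three quadrilateral counts. The cycles
come from the kernels of a $q\times q$ matrix of power series and of its
transpose; the matrix is shown to be singular using an involution and a rank
count in several cases. Further arguments compute the quadrilateral counts,
reduce general $k$ to $k=0$, and exclude negative powers of $U$ from polygons
with two sides on translates of $\beta_\infty$.

We replace all of this by two steps, both uniform in $(p,q,k)$.

First, we write down two cycles $\psi_{0r},\psi_{r\infty}$ with
$\mu_2(\psi_{0r}\otimes\psi_{r\infty})=0$. The triangles with a given corner on
$\beta_0\cap\beta_r$ add up to a theta series in the monodromy $T$ of $\beta_0$,
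and this series has to vanish when $T^{c}=1$, for a certain $c$. So we start
from an infinite product with the required zeros, and read off the coefficients
of $\psi_{r\infty}$ from its expansion. No equations need to be solved.

Second, these two cycles define an iterated mapping cone, and we show directly
that it is acyclic. We attach the torus to the rest of the Heegaard surface at a
point $o$ whose distance from the basepoint is about $k/p$. With this choice,
the polygons contained in the torus part of the diagram, together with the usual
small triangles in the other handles, match up the generators of the cone in
pairs. Modulo $U$, all other polygons are of higher order in a filtration. We
never compute a quadrilateral count, and $\beta_\infty$ is used only once, so
negative powers of $U$ do not arise in the polygon maps.

Several ingredients are borrowed. The genus $1$ diagram, the local systems, the
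form of the two cycles, and the grading on the local system of $\beta_\infty$
are Nahm's. Our point $o$ is a variant of the translation argument by which Nahm
shows that the triangle counts do not depend on $k$
\cite[Subsections~6.2 and~6.3]{Nah26}. Local systems of this kind go back to
Zemke \cite{Zem23}. Deducing exactness from one vanishing composition and a
filtration by small triangles is the original method of \cite[Section~9]{OSb}.
Lekili and Perutz \cite{LP11} use such a filtration for the slope $1$ triangle,
and Jacobi's triple product identity appears in their work as well. The position
of our $\alpha$-arcs is the one familiar from bordered Floer homology
\cite{LOT}. That triangle counts on a torus are theta functions is due to
Kontsevich \cite{Kon} and Polishchuk and Zaslow \cite{PZ}; see \cite{LP12} for
counts weighted by a basepoint. Building a theta function as a product over its
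zeros is classical.

\begin{rem}
Two of the maps in our triangle count holomorphic triangles, and the third is a
connecting homomorphism. Nahm shows in addition that the third map can be taken
to count triangles \cite[Subsection~3.4]{Nah26}. This supplement is not part of
Theorem~\ref{thm:main}, and we do not reprove it.
\end{rem}

\subsection{The modified knot Floer homology groups}\label{subsec:groups}

Write $R=\F\llbracket U\rrbracket$. Let $E$ be a finite free $R$-module with
commuting endomorphisms $W,Z$ such that $WZ=U$. Given a doubly pointed diagram
$(\Sigma,\ba,\bb,w,z)$ for a knot, weakly admissible with respect to $z$,
consider the module $\bigoplus_{\bx\in\T_{\ba}\cap\T_{\bb}}E\,\bx$ with the
differential
\begin{equation}\label{eq:cfk}
\partial(e\,\bx)=\sum_{\by}\sum_{D}\#\mathcal{M}(D)\,
W^{n_w(D)}Z^{n_z(D)}e\;\by .
\end{equation}
Here $D$ runs over the index $1$ domains from $\bx$ to $\by$, and
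$\#\mathcal M(D)$ counts holomorphic disks modulo translation. We need two
choices of $E$, as in \cite[Subsection~1.2]{Nah26}.

\begin{defn}[Twisted coefficients]\label{def:twisted}
For $E=R[T]/(T^s-1)$, $W=T^{-1}$ and $Z=UT$, the homology of \eqref{eq:cfk} is
the group $\underline{\HF}(\,\cdot\,;\F[\Z/s\Z])$ of the ambient manifold,
twisted by the knot.
\end{defn}

\begin{defn}[Modified knot Floer homology]\label{def:hfk}
Let $E_{p,q,k}$ have basis $e_i$ for $i\in\Z/p\Z$. Put $We_i=Ue_{i+q}$ if
$((i+q)\bmod p)<k$, put $We_i=e_{i+q}$ otherwise, and let $Z=UW^{-1}$. For
$E=E_{p,q,k}$, the homology of \eqref{eq:cfk} is $\HFK_{p,q,k}(Y,K)$.
\end{defn}

\subsection{Organization}

Section~\ref{sec:local-systems} recalls the polygon counting maps and a standard
stabilization result. Section~\ref{sec:local} contains the computation on the
torus. We build the mapping cone in Section~\ref{sec:diagram} and prove that it
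is acyclic in Section~\ref{sec:exact}. Section~\ref{sec:examples} gives two
examples. No result of \cite{Nah26} is used in the proof.

\subsection{Conventions}

We write $a\bmod n$ for the remainder in $\{0,\dots,n-1\}$, and
$a_+=\max(a,0)$. The sides of a holomorphic polygon are listed clockwise, and we
traverse them clockwise, so that the domain lies on the right. A domain is
\emph{periodic} if its boundary is a linear combination of attaching circles. A
diagram is \emph{weakly admissible} with respect to a point if the only
nonnegative periodic domain with multiplicity zero at that point is $0$.

\section{Heegaard Floer homology with local systems}\label{sec:local-systems}

Let $(\Sigma,\ba,\bb_0,\bb_r,\bb_\infty)$ be a Heegaard diagram with three
marked points $z,w,w_0$. Assume that $z$ is joined to $w$ by an arc that crosses
$\bb_\infty$ once, and to $w_0$ by an arc that crosses $\bb_0$ once, and that
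these arcs meet no other attaching curves. Put
\[
\tau(D)=n_z(D)-n_{w_0}(D).
\]
Assign the module $R$ to $\ba$ and to $\bb_r$. Assign to $\bb_0$ a finite free
$R$-module $E_0$ with an automorphism $T$, and assign $E_\infty=E_{p,q,k}$ to
$\bb_\infty$. For two of the attaching curves, taken in the order listed, $\CF$
has one summand for each intersection point, namely the module of homomorphisms
from the first assigned module to the second.

\begin{defn}[Polygon counting maps]
Consider a polygon with domain $D$ whose sides lie on a subsequence of
$\ba,\bb_0,\bb_r,\bb_\infty$. Its \emph{weight} is obtained by composing the
homomorphisms at the input corners, inserting $T^{\tau(D)}$ at $E_0$ if there is
a side on $\bb_0$, and finally applying $W^{n_w(D)}Z^{n_z(D)}$. If there is no
side on $\bb_\infty$, then $n_w(D)=n_z(D)$ and the last factor means
$U^{n_z(D)}$. The map $\mu_d$ counts rigid holomorphic $(d+1)$-gons with these
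weights.
\end{defn}

Since $\bb_\infty$ comes last, weights multiply when polygons are juxtaposed.
Hence the $\mu_d$ satisfy the usual $A_\infty$ relations
\cite[Section~8]{OSa}, provided that the weights of the nonnegative domains with
given corners tend to zero $U$-adically. We check this for our diagram in
Lemma~\ref{lem:admissible}.

Attaching curves are \emph{standard translates} if they are small Hamiltonian
translates of each other and corresponding circles meet in exactly two points.
Besides the foundations of the theory, we use the following neck-stretching
result, which concerns the ordinary triangle maps.

\begin{prop}[{Stabilization \cite[Section~6]{Zem21}; see also
\cite[Proposition~10.2]{HHSZ}}]\label{prop:stab}
Let $\mathcal T$ and $\mathcal T_0$ be weakly admissible pointed Heegaard
triples, where the attaching curves of $\mathcal T_0$ are pairwise standard
translates. Form $\mathcal T\#\mathcal T_0$ at the basepoint of $\mathcal T_0$.
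For an intersection point $\bx$ of $\mathcal T$, let $S\bx$ be its product with
the top degree intersection point of the corresponding pair in $\mathcal T_0$.
Fix a $\Spinc$ structure $\mathfrak s$ for $\mathcal T$, and let $\mathfrak s_0$
be the one represented by the triangles of $\mathcal T_0$. If the neck is long
enough, then the triangle maps satisfy
\[
F_{\mathcal T\#\mathcal T_0,\,\mathfrak s\#\mathfrak s_0}(S\bx\otimes S\by)
=S\,F_{\mathcal T,\mathfrak s}(\bx\otimes\by).
\]
\end{prop}

\section{The main local computation}\label{sec:local}

\subsection{The genus \texorpdfstring{$1$}{1} Heegaard diagram}

Fix $0<\varepsilon\ll\delta\ll1/(pq)$. Let
$\beta_0,\beta_r,\beta_\infty\subset\T^2=\R^2/\Z^2$ be the images of the lines
\[
\{y=-\delta\},\qquad L=\{px-qy=\tfrac12\},\qquad\{x=0\},
\]
and mark the points
\[
z=(\delta,0),\qquad w=(-\delta,0),\qquad w_0=(\delta,-2\delta),\qquad
o=\bigl((k+\tfrac14)/p,\,0\bigr).
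\]
Let $B=o+(-\varepsilon,\varepsilon)^2$, which misses the three curves, and let
$N=\T^2\setminus B$. Let $z'$ and $w'$ be the midpoints of the left and right
sides of $B$. Moving to the right along $\{y=0\}\cap N$, we meet $w',w,z,z'$ in
this order. Write $I_0=[w',w]$ and $I_1=[z,z']$ for the first and last of the
three intervals between them.

For $j,n\in\Z$, let $\theta_j=L\cap\{y=j-\delta\}$ and $\xi_n=L\cap\{x=n\}$. We
use the same names for their images in $\T^2$, which depend only on $j\bmod p$
and $n\bmod q$. These are the points of $\beta_0\cap\beta_r$ and of
$\beta_r\cap\beta_\infty$. Let $\zeta$ be the point $\beta_0\cap\beta_\infty$.

Call the line $\{y=j\}\subset\R^2$ \emph{row $j$}, and define
\[
b_j=\Bigl\lfloor\frac{qj-k}{p}\Bigr\rfloor+1,\qquad c_j=b_j-b_{j-1},\qquad
\kappa_j=\begin{cases}1&\text{if }(qj\bmod p)<k,\\0&\text{otherwise.}\end{cases}
\]
The line $L$ meets row $j$ at $x=(qj+\frac12)/p$. Therefore
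\begin{gather}
o+(m,j)\text{ lies to the right of }L\text{ if and only if }m\ge b_j,
\label{eq:b}\\
\text{the point of }L\text{ on row }j\text{ projects into }I_{\kappa_j}.
\label{eq:kappa}
\end{gather}
The \emph{level} of a point $\eta=(x,y)\in L$ that is not on a row is
$\ell(\eta)=\lceil y\rceil$. For points of $\beta_r$ the level is defined modulo
$p$. Note that $\ell(\theta_j)=j$.

\subsection{Local systems}

Each $c_j$ is $\lfloor q/p\rfloor$ or $\lceil q/p\rceil$, and $b_{j+p}=b_j+q$.
So $c_j$ has period $p$, and $c_0,\dots,c_{p-1}$ is a permutation of
$s_0,\dots,s_{p-1}$. Put
\[
f_j(T)=\begin{cases}1+T^{c_j}&\text{if }c_j>0,\\1&\text{if }c_j=0,\end{cases}
\qquad E_0=\bigoplus_{j=0}^{p-1}R[T]/(f_j).
\]
Let $\rho_j\colon E_0\to R$ take the coefficient of $1$ in the $j$th summand,
with respect to the basis $1,T,\dots,T^{c_j-1}$; if $c_j=0$, then $\rho_j=0$. In
all cases $\rho_j\circ f_j(T)=0$.

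In $E_\infty=E_{p,q,k}$ we use the basis $u_j=e_{k-1-qj}$, $j\in\Z/p\Z$. By
Definition~\ref{def:hfk},
\begin{equation}\label{eq:WZ}
Wu_{j+1}=U^{\kappa_j}u_j,\qquad Zu_j=U^{1-\kappa_j}u_{j+1}.
\end{equation}
Let $t=k/p\in[0,1)$. Exactly $k$ of $\kappa_0,\dots,\kappa_{p-1}$ are equal to
$1$, so there is a sequence $\gamma_j\in\mathbb Q$ of period $p$ with
\[
\gamma_{j+1}-\gamma_j=\kappa_j-t.
\]
Grade $E_\infty$ by $\deg u_j=\gamma_j$ and $\deg U=1$. By \eqref{eq:WZ}, $W$
has degree $t$ and $Z$ has degree $1-t$. For $\eta\in\beta_r$ we abbreviate
$\gamma_{\ell(\eta)}$ to $\gamma(\eta)$.

\subsection{The statement}

\begin{thm}[Main local computation]\label{thm:local}
There is a sequence $(v_n)_{n\in\Z}$ in $R$ of period $q$, with
$v_{b_j}\equiv1\pmod U$ for every $j$, such that
\[
\psi_{0r}=\sum_{j=0}^{p-1}\rho_j\,\theta_j\in\CF(\beta_0,\beta_r),\qquad
\psi_{r\infty}=\sum_{n=0}^{q-1}v_n\,u_{\ell(\xi_n)}\,\xi_n
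\in\CF(\beta_r,\beta_\infty)
\]
satisfy $\mu_2(\psi_{0r}\otimes\psi_{r\infty})=0$.
\end{thm}

\subsection{Triangle counting maps}

For a two-chain $D$, put
\[
\nu(D)=t\,n_w(D)+(1-t)\,n_z(D),\qquad
\nu'(D)=t\,n_{w'}(D)+(1-t)\,n_{z'}(D).
\]
Thus $\nu(D)$ is the degree of $W^{n_w(D)}Z^{n_z(D)}$.

\begin{lem}[Degree formula]\label{lem:degree}
Let $D$ be a two-chain on a surface containing $N$. Suppose that its boundary,
traversed with $D$ on the right, is the sum of a path in $\beta_r$ from $\eta_-$
to $\eta_+$ and a one-chain disjoint from $I_0\cup I_1$. Then
\[
\nu'(D)=\nu(D)+\gamma(\eta_+)-\gamma(\eta_-).
\]
In particular, $\nu'(D)=\nu(D)$ if the path is closed or absent.
\end{lem}

\begin{proof}
Lift the path to $L$. By \eqref{eq:kappa}, an upward crossing of row $j$ makes
the multiplicity of $D$ increase by one as we move to the right along
$I_{\kappa_j}$. So it adds $1$ to $n_{z'}-n_z$ if $\kappa_j=1$, and adds $1$ to
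$n_w-n_{w'}$ if $\kappa_j=0$. In both cases it adds
$\kappa_j-t=\gamma_{j+1}-\gamma_j$ to $\nu'-\nu$. A downward crossing has the
opposite effect, and the sum telescopes.
\end{proof}

Let $\Delta_{j,n}\subset\R^2$ be the triangle bounded by $\{y=j-\delta\}$, $L$
and $\{x=n\}$. These sides occur in clockwise order. The stabilizer of $L$ in
$\Z^2$ is generated by $(q,p)$, so the holomorphic triangles of
$(\T^2,\beta_0,\beta_r,\beta_\infty)$ are the images of the $\Delta_{j,n}$ with
$0\le j<p$ and $n\in\Z$, each counted once. Define
\[
h(j,n)=\sum_{i\ge j}(n-b_i)_+ +\sum_{i<j}(b_i-n)_+ .
\]
Since the $b_i$ are nondecreasing and $b_{i+p}=b_i+q$, we have
\begin{equation}\label{eq:h}
\begin{gathered}
h(j+1,n)=h(j,n)+b_j-n,\qquad h(j+p,n+q)=h(j,n),\\
h(j,n)=0\quad\text{for }b_{j-1}\le n\le b_j .
\end{gathered}
\end{equation}

\begin{lem}[Weight of a triangle]\label{lem:weight}
Let $\Delta$ be the triangle bounded by $L$, $\{x=n\}$ and a horizontal line
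strictly between rows $j-1$ and $j$. Then
\[
n_o(\Delta)=h(j,n),\qquad
W^{n_w(\Delta)}Z^{n_z(\Delta)}u_{\ell(\xi_n)}=U^{h(j,n)}u_j .
\]
\end{lem}

\begin{proof}
The interior of $\Delta$ meets a row $i\ge j$ in the points to the right of $L$
with $x<n$, and meets a row $i<j$ in the points to the left of $L$ with $x>n$.
By \eqref{eq:b}, it contains $o+(m,i)$ for $b_i\le m<n$ in the first case and
for $n\le m<b_i$ in the second. This gives $n_o(\Delta)$. The lifts of $w$ and
$z$ also lie on rows, so we may assume that $\Delta=\Delta_{j,n}$.

The vertical side starts at $\xi_n$ and crosses $\ell(\xi_n)-j$ rows downward,
counted with sign. Hence $n_w(\Delta)-n_z(\Delta)=\ell(\xi_n)-j$, and by
\eqref{eq:WZ} the element in question is a power of $U$ times $u_j$. By
Lemma~\ref{lem:degree}, its degree is
\[
\nu(\Delta)+\gamma(\xi_n)=\nu'(\Delta)+\gamma(\theta_j)=n_o(\Delta)+\gamma_j .
\qedhere
\]
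\end{proof}

The number $\tau$ counts, with sign, how often the $\beta_0$-side passes below
$z$ from right to left. The $\beta_0$-side of $\Delta_{j,n}$ runs from
$(n,j-\delta)$ to $\theta_j$, so $\tau(\Delta_{j,n})=n+d_j$ for an integer $d_j$
independent of $n$. By Lemma~\ref{lem:weight}, for any sequence $(v_n)$ of
period $q$, the coefficient of $\zeta$ in
$\mu_2(\psi_{0r}\otimes\psi_{r\infty})$ is the homomorphism
\begin{equation}\label{eq:mu2}
E_0\to E_\infty,\qquad
e\mapsto\sum_{j=0}^{p-1}
\rho_j\Bigl(T^{d_j}\sum_{n\in\Z}v_nU^{h(j,n)}T^n e\Bigr)\,u_j .
\end{equation}

\subsection{The product formula}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For $j\in\Z$, consider the $U$-adically convergent product
\begin{equation}\label{eq:product}
P_j(T)=T^{b_{j-1}}\prod_{i\ge j}f_i(U^{i-j}T)\prod_{i<j}f_i(U^{j-i}T^{-1})
\ \in\ \F[T,T^{-1}]\llbracket U\rrbracket ,
\end{equation}
and let $P_{j,n}\in R$ be its coefficient of $T^n$. The identity
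$f_j(T/U)=(T/U)^{c_j}f_j(U/T)$ moves one factor from the first product to the
second, and gives $U^{b_j}P_j(T/U)=P_{j+1}(T)$. More precisely, this holds for
the finite products over $|i|\le m$ whenever $m\ge|j|$. Letting $m\to\infty$ in
each coefficient, we get
\[
P_{j+1,n}=U^{b_j-n}P_{j,n}.
\]
By \eqref{eq:h}, it follows that
\[
v_n:=U^{-h(j,n)}P_{j,n}
\]
is independent of $j$. Choosing $j$ with $b_{j-1}\le n\le b_j$ shows that
$v_n\in R$. Since $P_{j+p}=T^qP_j$, we have $v_{n+q}=v_n$. Since
$P_j\equiv T^{b_{j-1}}f_j(T)\pmod U$, we have $v_{b_{j-1}}\equiv1\pmod U$ for
every $j$.

With this choice, the inner sum in \eqref{eq:mu2} is $P_j(T)e$. The product
$P_j$ has $f_j(T)$ as a factor, and $\rho_j\circ f_j(T)=0$. Hence
\eqref{eq:mu2} vanishes.
\end{proof}

\section{The Heegaard quadruple diagram}\label{sec:diagram}

\subsection{The construction}

Take a Heegaard diagram $(\Sigma,\ba,\beta^2,\dots,\beta^g)$ for the exterior of
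$K$, with $\Sigma$ oriented as the boundary of the $\alpha$-handlebody.
Represent $\lambda$ and $\mu$ by circles on $\Sigma$ that meet once and miss the
$\beta^i$; with the usual orientations, $\lambda\cdot\mu=1$ on $\Sigma$. Let
\[
\Gamma=\lambda\cup\mu\cup\beta^2\cup\dots\cup\beta^g ,
\]
and let $\ast$ be a point near $\lambda\cap\mu$, in the quadrant between the
positive directions of $\lambda$ and $\mu$. We may assume the following.
\begin{itemize}
\item[(A)] If $Q$ is a nonnegative two-chain of $(\Sigma,\ba,\Gamma)$ such that
$n_\ast(Q)=0$ and $\partial_{\ba}Q$ is a cycle, then $Q=0$.
\end{itemize}
This is arranged by the usual winding \cite[Section~5]{OSa}. Indeed, the $g+1$
circles of $\Gamma$ are independent in $H_1(\Sigma)$, so a two-chain with
$n_\ast(Q)=0$ and $\partial_{\ba}Q=\sum a_i\alpha^i$ is determined linearly by
the $a_i$. Wind each $\alpha^i$ a total of $m$ times along each of two parallel
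dual circles, in opposite directions and away from $\lambda\cap\mu$. The
multiplicities of $Q$ at marked points on these two circles change by $ma_i$ and
$-ma_i$. For large $m$, some multiplicity is then negative unless all the $a_i$
vanish.

Let $\cN=N_1\cup\dots\cup N_g$ be a thin regular neighborhood of $\Gamma$, where
$N_1\supset\lambda\cup\mu$ and $N_i\supset\beta^i$ for $i\ge2$. Then
$\ba\cap\cN$ consists of disjoint arcs, each crossing $\Gamma$ once. Identify
$N_1$ with $N=\T^2\setminus B$, preserving orientation, so that:
\begin{itemize}
\item $\lambda$ is $\beta_0$, pointing right, and $\mu$ is $\beta_\infty$,
pointing up;
\item the $\alpha$-arcs that cross $\lambda$ are vertical segments joining the
top and bottom of $B$;
\item the $\alpha$-arcs that cross $\mu$ are horizontal segments joining the
right and left sides of $B$, at heights in $(0,\varepsilon)$.
\end{itemize}
Then $\ba$ misses $\{y=0\}\cap N$ and the segment from $z$ to $w_0$. The points
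$z$, $z'$ and $\ast$ lie in one region of $(\Sigma,\ba,\Gamma)$.

Complete $\beta_0,\beta_r,\beta_\infty$ to attaching curves
$\bb_0,\bb_r,\bb_\infty$ using three pairwise standard translates of $\beta^i$
inside each annulus $N_i$, each crossing every $\alpha$-arc of $N_i$ once. Then
$(\Sigma,\ba,\bb_0,w_0,z)$ represents the dual knot in $Y_\lambda(K)$,
$(\Sigma,\ba,\bb_r,z)$ represents $Y_{p\mu+q\lambda}(K)$, and
$(\Sigma,\ba,\bb_\infty,w,z)$ represents $(Y,K)$. Reversing both $\lambda$ and
$\mu$ at the start reverses the knot in the last diagram, so either orientation
of $K$ can be obtained.

\begin{defn}[Collapse]
For a generator $\bx$ of one of these three diagrams, let
$\overline{\bx}\subset\ba\cap\Gamma$ be obtained by sliding each point of $\bx$
to $\Gamma$ along its arc of $\ba\cap\cN$. For a domain $D$, let $\overline D$
be the two-chain of $(\Sigma,\ba,\Gamma)$ that agrees with $D$ outside $\cN$.
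Call $D$ \emph{thin} if $\overline D=0$, that is, if $D$ is supported in the
interior of $\cN$.
\end{defn}

If $D$ is the domain of a polygon whose side on $\ba$ has input $\bx$ and output
$\by$ as its corners, then
\begin{equation}\label{eq:collapse}
\partial(\partial_{\ba}\overline D)=\overline{\by}-\overline{\bx},\qquad
n_\ast(\overline D)=n_{z'}(D).
\end{equation}

\subsection{Weak admissibility}

\begin{lem}\label{lem:admissible}
The quadruple diagram is weakly admissible with respect to $z'$, and the three
diagrams above are weakly admissible with respect to $z$. The weights of the
nonnegative domains with given corners tend to zero $U$-adically.
\end{lem}

\begin{proof}
Let $D\ge0$ be periodic with $n_{z'}(D)=0$. By (A) it is thin, and so it has no
boundary on $\ba$. In an annulus $N_i$ it is bounded by Hamiltonian translates,
so it has area zero and vanishes there. Let $m$ be the multiplicity of $\beta_r$
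in $\partial D$. The rays from $o$ to the right and upward both meet $\beta_r$
before $\beta_0\cup\beta_\infty$, at distances $1/(4p)$ and $3/(4q)$, and they
cross it in opposite directions. So $m$ and $-m$ are both multiplicities of $D$,
which forces $m=0$. As $\beta_0$ and $\beta_\infty$ are independent in homology,
$D=0$.

In the diagrams for $\bb_0$ and $\bb_\infty$, the points $z$ and $z'$ lie in the
same region. In the diagram for $\bb_r$, a periodic domain $D\ge0$ has
$n_z(D)=\nu(D)=\nu'(D)\ge(1-t)n_{z'}(D)$ by Lemma~\ref{lem:degree}. Since $t<1$,
this gives admissibility with respect to $z$.

By weak admissibility, only finitely many domains $D\ge0$ have given corners and
a given value of $n_{z'}$, as in \cite[Lemma~4.13]{OSa}. By
Lemma~\ref{lem:degree}, the degree $\nu(D)$ of $W^{n_w(D)}Z^{n_z(D)}$ is at
least $(1-t)n_{z'}(D)$ minus a constant. The last claim follows.
\end{proof}

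The nonzero $s_i$ are those with $i<\min(p,q)$. Hence the three groups in
Theorem~\ref{thm:main} are the homology groups of
\[
C_0=\CF(\ba,\bb_0),\qquad C_r=\CF(\ba,\bb_r),\qquad
C_\infty=\CF(\ba,\bb_\infty).
\]

\subsection{The iterated mapping cone}

The triple $(\Sigma,\bb_0,\bb_r,\bb_\infty)$ is the connected sum, at $o$, of
the genus $1$ triple and a triple of standard translates. Extend the map $S$ of
Proposition~\ref{prop:stab} to chains with coefficients.

\begin{lem}\label{lem:stab}
For every generic almost complex structure, $S\psi_{0r}$ and $S\psi_{r\infty}$
are cycles, and $\mu_2(S\psi_{0r}\otimes S\psi_{r\infty})=0$.
\end{lem}

\begin{proof}
Each pair among $\bb_0,\bb_r,\bb_\infty$ represents the connected sum of a lens
space or $S^3$ with $g-1$ copies of $S^1\times S^2$. Its ordinary Floer complex,
with basepoint $z'$, has the same rank over $R$ as its homology, so the
differential is zero. A bigon for such a pair has constant multiplicity on $N$,
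so its weight is $U^{n_{z'}}$. Hence the differential with local systems is zero
too.

The domain $D$ of a triangle restricts on $N$ to $\Delta_{j,n}+m[N]$ for unique
integers $0\le j<p$, $n$ and $m$. Here $m=n_{z'}(D)-h(j,n)$, and the weight of
$D$ is $U^m$ times that of $\Delta_{j,n}$. Fixing $(j,n)$ amounts to fixing a
$\Spinc$ structure. By Proposition~\ref{prop:stab}, for a long neck the ordinary
triangle map in this $\Spinc$ structure sends $S\theta_j\otimes S\xi_n$ to
$U^{h(j,n)}S\zeta$. The same then holds for every generic almost complex
structure: the differentials vanish, the triangle map on homology is invariant
\cite[Section~8]{OSa}, and each of $S\theta_j,S\xi_n,S\zeta$ is the only nonzero
element of top Maslov grading in its $\Spinc$ summand. Summing over $(j,n)$ and
using Theorem~\ref{thm:local}, we obtain
\[
\mu_2(S\psi_{0r}\otimes S\psi_{r\infty})
=S\mu_2(\psi_{0r}\otimes\psi_{r\infty})=0.\qedhere
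\]
\end{proof}

Fix a generic almost complex structure close to the one induced by a complex
structure on $\Sigma$, and put
\[
F=\mu_2(-\otimes S\psi_{0r}),\qquad G=\mu_2(-\otimes S\psi_{r\infty}),\qquad
H=\mu_3(-\otimes S\psi_{0r}\otimes S\psi_{r\infty}).
\]
By Lemma~\ref{lem:stab} and the $A_\infty$ relations, $F$ and $G$ are chain maps
and $H$ is a nullhomotopy of $GF$. So we have a finite free complex over $R$,
\[
M=C_0\oplus C_r\oplus C_\infty,\qquad
\partial_M=\begin{pmatrix}\mu_1&0&0\\F&\mu_1&0\\H&G&\mu_1\end{pmatrix}.
\]

\section{Exactness}\label{sec:exact}

\subsection{The hat version}

Let $\widehat M=M/UM$, and let $\partial_{\mathrm{thin}}$ be the part of its
differential that counts thin polygons. By \eqref{eq:collapse}, a thin polygon
from $\bx$ to $\by$ has $\overline{\bx}=\overline{\by}$.

\begin{lem}[Filtration]\label{lem:filtration}
The map $\partial_{\mathrm{thin}}$ is a differential. If it is acyclic, then so
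is $\widehat M$.
\end{lem}

\begin{proof}
Extend the grading of $E_\infty$ to $M$ as follows, keeping $\deg U=1$. In
$C_0$, the monomials of the $j$th summand of $E_0\,\bx$ have degree $\gamma_j$.
In $C_r$, a generator whose point on $\beta_r$ is $\eta$ has degree
$\gamma(\eta)$. In $C_\infty$, the element $u_j\bx$ has degree $\gamma_j$.

We claim that, apart from a possible factor $v_n$, the contribution to
$\partial_M$ of a polygon with domain $D$ is homogeneous of degree $\nu'(D)$. If
there is no side on $\bb_r$, the degree is $\nu(D)=\nu'(D)$. Otherwise let the
boundary of $D$ on $\beta_r$ run from $\eta_-$ to $\eta_+$. Either $\eta_-$
belongs to the input generator, or $\eta_-=\theta_j$ and $\rho_j$ kills all but
the $j$th summand of $E_0$. So an input basis element that contributes has
degree $\gamma(\eta_-)$. Similarly, either $\eta_+$ belongs to the output
generator, or $\eta_+=\xi_n$ and it carries the coefficient
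$v_nu_{\ell(\xi_n)}$. So the output has degree $\nu(D)+\gamma(\eta_+)$, apart
from $v_n$. The claim now follows from Lemma~\ref{lem:degree}.

Modulo $U$, each $v_n$ is $0$ or $1$. Thus degree defines a finite filtration of
$\widehat M$, and the associated graded differential counts the polygons with
$\nu'(D)=0$. These include all thin polygons, and they have $n_{z'}(D)=0$
because $t<1$.

Write $\overline{\bx}>\overline{\by}$ if there is a nonzero two-chain $Q\ge0$ of
$(\Sigma,\ba,\Gamma)$ with $n_\ast(Q)=0$ and
$\partial(\partial_{\ba}Q)=\overline{\by}-\overline{\bx}$. This relation is
transitive, and it is irreflexive by (A); extend it to a total order. By
\eqref{eq:collapse}, a polygon with $\nu'(D)=0$ is either thin or strictly
lowers $\overline{\bx}$. So the order gives a finite filtration of the
associated graded complex, and the new associated graded differential is
$\partial_{\mathrm{thin}}$.
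\end{proof}

\begin{prop}\label{prop:hat}
The complex $\widehat M$ is acyclic.
\end{prop}

\begin{proof}
The complex $(\widehat M,\partial_{\mathrm{thin}})$ is a direct sum over the
possible values of $\overline{\bx}$. Fix one of them. It picks out one
$\alpha$-arc in each $N_i$, and the $\alpha$-boundary of a thin polygon lies in
these arcs. Let $a$ be the arc in $N$.

The part of a thin domain in $N$ has nullhomologous boundary, so its sides lift
to a closed loop in $\R^2$ made of straight segments, with the $\alpha$-side
inside a single lift of $a$. This loop determines that part of the domain. In
particular a thin bigon is zero in $N$. It is also zero in each annulus, where
the arc meets the circle just once. So thin bigons contribute nothing. There are
no thin quadrilaterals from $C_0$ to $C_\infty$, because $a$ meets only one of
$\beta_0$ and $\beta_\infty$.

It remains to count triangles. In an annulus $N_i$, the only nonnegative thin
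domain with the required corners is the usual small triangle: the part of a
bigon between the two translates that lies between the arc and the top degree
point. Indeed, any other one differs from it by a nonzero multiple of the
difference of the two bigons. In $N$, the domain is the image of a Euclidean
triangle that misses the lifts of $B$. Its sides have slopes $\infty,0,r$ or
$0,r,\infty$, so they occur clockwise. By the Riemann mapping theorem in each
factor of $N_1\times\dots\times N_g$, every such domain has index zero and is
counted once. We now list the Euclidean triangles, normalized to have a side on
$L$.

\smallskip
\textbf{Case $a$ is vertical.} The summand consists of one copy of $E_0$ in
$C_0$ and $q$ generators of $C_r$. The latter are indexed by $m\in\Z/q\Z$: let
$\chi_m$ be the point where $L$ meets a lift of $a$ in the column of squares
$B+(m,\ast)$. By \eqref{eq:b}, this lift joins $B+(m,j-1)$ to $B+(m,j)$, where
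$b_{j-1}\le m<b_j$. It crosses exactly one lift of $\beta_0$, namely
$\{y=j-\delta\}$. So there is exactly one candidate triangle with output
$\chi_m$, and it has a corner at $\theta_j$. It is thin, since its vertices lie
in the strip $j-1+\varepsilon<y<j-\varepsilon$. As for $\Delta_{j,n}$, it has
$\tau=m+d_j'$ with $d_j'$ independent of $m$. Hence $\partial_{\mathrm{thin}}$
is the reduction modulo $U$ of
\[
e\longmapsto\sum_{j=0}^{p-1}\ \sum_{m=b_{j-1}}^{b_j-1}
\rho_j(T^{m+d_j'}e)\,\chi_m .
\]
For each $j$, the index $m$ takes $c_j$ consecutive values, and altogether it
takes $q$ consecutive values. So this map sends the monomial basis of $E_0$
bijectively to the $q$ generators.

\smallskip
\textbf{Case $a$ is horizontal.} The summand consists of $p$ generators of $C_r$
and one copy of $E_\infty$ in $C_\infty$. The former are indexed by
$j\in\Z/p\Z$: let $\chi_j$ be the point where $L$ meets a lift of $a$ just above
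row $j-1$. Put $n=b_{j-1}$. By \eqref{eq:b}, this lift joins $B+(n-1,j-1)$ to
$B+(n,j-1)$. It crosses exactly one lift of $\beta_\infty$, namely $\{x=n\}$. So
there is exactly one candidate triangle with input $\chi_j$. Its boundary misses
the lifts of $B$, and $h(j,n)=0$ by \eqref{eq:h}. By Lemma~\ref{lem:weight}, it
is thin and contributes $v_nu_j$. Since $v_n\equiv1\pmod U$, the map
$\partial_{\mathrm{thin}}$ sends $\chi_j$ to $u_j$.

\smallskip
In both cases the summand is the cone of an isomorphism. The proposition follows
from Lemma~\ref{lem:filtration}.
\end{proof}

\subsection{The minus version}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:hat}, multiplication by $U$ is bijective on the
finitely generated $R$-module $H_*(M)$. So $H_*(M)=0$ by Nakayama's lemma. The
complex $M$ is the mapping cone of
\[
(H,G)\colon\operatorname{Cone}(F)\to C_\infty ,
\]
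so this map is a quasi-isomorphism. The long exact sequence of
$\operatorname{Cone}(F)$ therefore becomes the required exact triangle
\[
\cdots\to H_*(C_0)\xrightarrow{F_*}H_*(C_r)\xrightarrow{G_*}H_*(C_\infty)
\to H_*(C_0)\to\cdots .
\]
An acyclic finite free complex over the principal ideal domain $R$ is
contractible. Hence $M$ stays acyclic after tensoring with $R/U$, $R[U^{-1}]/R$
or $R[U^{-1}]$, which gives the hat, plus and infinity versions.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Case $(p,q,k)=(1,1,0)$]
Here $b_j=j+1$, every $c_j$ is $1$, and $h(0,n)=n(n-1)/2$. The expansion of
\eqref{eq:product} reads
\[
\prod_{i\ge0}(1+U^iT)\prod_{i\ge1}(1+U^iT^{-1})
=v_0\sum_{n\in\Z}U^{n(n-1)/2}T^n .
\]
This is the elementary half of Jacobi's triple product identity, in which the
unit $v_0$ is left unevaluated. Setting $T=1$ recovers the cancellation of
triangles in \cite[Section~9]{OSb}.
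\end{example}

\begin{example}[Case $(p,q,k)=(5,3,0)$]
Here $c_j=1$ for $j\equiv0,2,4\pmod5$ and $c_j=0$ otherwise, so
\[
P_0=\prod_{\substack{i\ge0\\ i\equiv0,2,4\ (5)}}(1+U^iT)
\prod_{\substack{i\ge1\\ i\equiv0,1,3\ (5)}}(1+U^iT^{-1}).
\]
The coefficients of $1$, $T$ and $T^{-1}$ are $v_0$, $v_1$ and $Uv_2$. Modulo
$U^8$, we find
\[
v_0\equiv1+U+U^5+U^6,\qquad v_1\equiv v_2\equiv1+U^2+U^3+U^4+U^5+U^6 .
\]
To this order, $(v_0,v_1,v_2)$ is a unit multiple of the solution $(b,a,a)$ of
\cite[Remark~3.6]{Nah26}, where $a\equiv1+U^6$ and $b\equiv1+U+U^2+U^4$.
\end{example}

\end{document}
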